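\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathbb S^n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Congruent Support Cones]{On Convex Bodies with Congruent Support Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20; Secondary 44A12, 52A55, 53A07}

\begin{abstract}
We consider a convex body in $\R^{n+1}$, $n\ge 2$, that is observed from the
points of a surrounding surface. We show that if all support cones with vertices
on this surface are congruent, then the body is a ball and the surface is a
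concentric sphere. This proves Matsuura's conjecture in every dimension. The body
need not be smooth, the surface need not be smooth or convex, and the congruences
need not depend continuously on the vertex. The proof uses commutators of
quadratic vector fields tangent to a fixed cone, together with injectivity of the
spherical mean transform. We also obtain the same result in the hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^{n+1}$ be a convex body, that is, a compact convex set with
interior points. An observer placed at a point $x\notin K$ sees the
{\it support cone}
\begin{equation}\label{cone}
C_x=\{s(y-x):\ y\in K,\ s\ge 0\}.
\end{equation}
Two such cones are {\it congruent} if an orthogonal transformation takes one of
them onto the other. We say that a set $X\subset \R^{n+1}\setminus K$
{\it surrounds} $K$ if it meets every ray issuing from some fixed interior point
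of $K$. The basic example is a closed convex surface that contains $K$ strictly
inside. Suppose that the cones $C_x$, $x\in X$, are all congruent. Must $K$ be a
ball?

For $n=1$ the answer is negative. Green \cite{Gr} found non-circular convex
curves that subtend a constant angle on a circle.

The case when $n=2$ and the cones are circular was treated by Matsuura \cite{Mat}
in 1961. The assertion that congruence alone characterizes the ball is known as
{\it Matsuura's conjecture}. Morales-Amaya \cite{Mo} obtained it for $n=2$ under a
continuity assumption on the congruences. Related results on support cones are due
to Bianchi and Gruber \cite{BG}, Gruber and \'Odor \cite{GO}, and Myroshnychenko
\cite{My}.

The companion problem, in which the cones are replaced by the sections through a
fixed point, was solved by S\"uss \cite{Su} in $\R^3$ and by Schneider \cite{Sch80}
in all dimensions. Schneider's proof relies on the injectivity of the Funk
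transform on even functions. That tool does not apply directly to (\ref{cone}),
because the surface $X$ is itself unknown. Another traditional approach is through
topological obstructions to fields of congruent bodies tangent to $\sn$; see Mani
\cite{Man}. These obstructions depend on $n$ and disappear for $n=3$ and $n=7$,
when the sphere is parallelizable.

In this article we prove Matsuura's conjecture for all $n\ge 2$ and all
surrounding sets: {\it if the cones $C_x$, $x\in X$, are congruent, then $K$ is a
ball and $X$ is a sphere with the same center}. The argument is the same in every
dimension and uses no topological obstructions.

\medskip
{\bf Plan of the Paper and Main Results.} In Section 2 we fix notation and recall
the injectivity theorem for means over small subspheres of $\sn$. In Section 3 this
theorem is applied to the model case, in which $X$ is a sphere and the congruences
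respect its normals. The rest of the proof is a reduction to this case.

Section 4 is devoted to a single convex body $D\subset\sn$. We study families of
skew-symmetric matrices $A_v$ that depend linearly on $v$ and satisfy
\begin{equation}\label{core}
A_vu\cdot t=\lambda(u,t)\; v\cdot u
\end{equation}
for all $u\in\partial D$ and all outer normals $t$ of $D$ at $u$. Every such family
generates quadratic vector fields tangent to $\partial D$. Their commutators give
an identity that links any two solutions of (\ref{core}); see Lemma \ref{L:id}.

The main result is Theorem \ref{T:main} in Section 5. It rests on Theorem
\ref{T:str}, according to which $X$ is automatically smooth, the congruences can be
chosen locally smooth, and their derivatives satisfy (\ref{core}). We compare the
commutator identities at the two ends of a double normal of $D$ and find that the
principal curvatures of $X$ have constant ratios. A maximum principle then shows
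that $X$ is a sphere. The proof of Theorem \ref{T:str} is postponed to Section 6.
In Section 7 the main result is carried over to the hyperbolic space.

The idea of differentiating a family of equivalences in order to obtain quadratic
tangent fields is taken from the work of Ivanov, Mamaev, and Nordskova \cite{IMN}
on Banach's isometric subspace problem. The maximum principle in Section 5 is a
variant of Hilbert's classical proof of Liebmann's theorem. The smoothness argument
in Section 6 follows the standard scheme for systems of finite type; cf.
\cite[Chapter I]{Ko}.

\section{Preliminaries}

\subsection{Notation}
Throughout the paper $n\ge 2$, $\sn$ is the unit sphere in $\R^{n+1}$, and $\so$ is
the space of skew-symmetric matrices of order $n+1$. The support function of $K$ is
$h(u)=\max_{y\in K}y\cdot u$.

A {\it spherical convex body} is the intersection of $\sn$ with a closed convex
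cone that has interior points and contains no line. If $D$ is such a body, then so
is its polar
\[
D^\circ=\{t\in\sn:\ t\cdot u\le 0\ \text{ for all } u\in D\},
\]
and $D^{\circ\circ}=D$. For $x\notin K$ we put
\begin{equation}\label{Dx}
D_x=(C_x\cap\sn)^\circ=\{u\in\sn:\ h(u)\le x\cdot u\}.
\end{equation}
For $g\in O(n+1)$, the equalities $gC_x=C_{x'}$ and $gD_x=D_{x'}$ are equivalent.

A {\it flag} of $D$ is a pair $(u,t)\in D\times D^\circ$ with $u\cdot t=0$. In other
words, $u\in\partial D$ and $t$ is an outer unit normal of $D$ at $u$. Every
boundary point $u$ belongs to a flag, and $u$ is called {\it regular} if this flag
is unique. We shall often use the following observation.

\smallskip
\noindent{\bf (F)} {\it Let $u$ be a point of $D$ farthest from $p\in\sn$, and let
$u\ne\pm p$. If $t$ is the unit vector in $\spn(u,p)$ such that $t\cdot u=0$ and
$t\cdot p<0$, then $(u,t)$ is a flag.}
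\smallskip

Indeed, for $u'\in D$ the function $p\cdot (u+su')/|u+su'|$, $s\ge0$, has a minimum
at $s=0$. Hence $(p-(p\cdot u)u)\cdot u'\ge 0$, which means that $t\cdot u'\le0$.

\subsection{The Spherical Mean Transform}
For $-1<s<1$ and a bounded Borel function $f$ on $\sn$, let
\[
(M_sf)(x)=\int_{\{u\in\sn:\ x\cdot u=s\}}f(u)\,d\sigma(u),\qquad x\in\sn,
\]
where $d\sigma$ is the normalized surface measure. By the Funk--Hecke formula,
$M_s$ defines a bounded operator on $L^2(\sn)$ that multiplies spherical harmonics
of degree $j$ by $P_j(s)$. Here $P_j$ is the Gegenbauer polynomial of degree $j$
and index $(n-1)/2$, normalized by $P_j(1)=1$. This gives the following known
statement.

\begin{theorem}\label{T:mean} {\rm (Ungar \cite{Un}, Schneider \cite{Sch69})}
Suppose that $s\in(-1,1)$ does not belong to the countable set of zeros of the
polynomials $P_j$. If $M_sf$ is constant, then $f$ is constant almost everywhere.
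\end{theorem}

\section{Viewpoints on a Sphere}

We begin with the model case. Here the congruence of the cones splits into linear
equations, one for each sublevel set of $h$.

\begin{theorem}\label{T:model}
Let $K$ lie in the open unit ball. Suppose that for all $x,x'\in\sn$ there is
$g\in O(n+1)$ such that $gx=x'$ and $gD_x=D_{x'}$. Then $K$ is a ball centered at
the origin.
\end{theorem}

\begin{proof}
Let $f_s$ be the indicator of the set $\{u\in\sn: h(u)\le s\}$. By (\ref{Dx}), on
the subsphere $x\cdot u=s$ this function coincides with the indicator of $D_x$.
Therefore $(M_sf_s)(x)$ does not depend on $x$. Note that $|h|<1$ on $\sn$. If $h$
is not constant, we can choose $s$ strictly between $\min h$ and $\max h$ so that
Theorem \ref{T:mean} applies. Then $f_s$ is constant almost everywhere. This is
impossible, because both sets $\{h<s\}$ and $\{h>s\}$ are open and non-empty.
\end{proof}

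\section{Vector Fields Tangent to a Spherical Convex Body}

In this section $D$ is an arbitrary spherical convex body. A {\it double normal} of
$D$ is a pair of flags $(u_1,t_1)$, $(u_2,t_2)$ with $u_1\ne u_2$ that span the same
$2$-plane $\Pi$. In this case $u_1,u_2$ are the ends of the arc $D\cap\Pi$, while
$t_1,t_2$ are the ends of the arc $D^\circ\cap\Pi$, and the lengths of the two arcs
add up to $\pi$. The flags orient $\Pi$ in opposite ways, so that
\begin{equation}\label{opp}
Zu_1\cdot t_1=-Zu_2\cdot t_2,\qquad Z\in\so .
\end{equation}
The bodies $D$ and $D^\circ$ have the same planes of double normals.

\begin{lemma}\label{L:dn}
There exist double normals of $D$ that span different planes.
\end{lemma}

\begin{proof}
Let $\delta$ and $\delta^\circ$ be the spherical diameters of $D$ and $D^\circ$. By
(F), any two points of $D$ at distance $\delta$ belong to a double normal, and so
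do any two points of $D^\circ$ at distance $\delta^\circ$. Suppose that all double
normals span the same plane $\Pi$. Then $\delta+\delta^\circ=\pi$. Interchanging
$D$ and $D^\circ$ if necessary, we may assume that $\delta\le\pi/2$.

Since $n\ge2$, there is a flag $(u,t)$ with $u\notin\Pi$. Let $t'$ be a point of
$D^\circ$ farthest from $t$, and let $\gamma$ be its distance from $t$. The
inequality $\delta\le\pi/2$ gives $-u\in D^\circ$, whence
$\pi/2\le\gamma\le\pi-\delta$. Applying (F) to $D^\circ$, we obtain $u'\in D$ with
\[
u'\cdot t=-\sin\gamma\le-\sin\delta .
\]
On the other hand, $u'\cdot u\ge\cos\delta\ge0$. The vectors $u,t$ are orthonormal,
and therefore $u'=u\cos\delta-t\sin\delta$. Thus $u$ and $u'$ are at distance
$\delta$ and belong to a double normal. This contradicts the choice of $u$.
\end{proof}

A smooth vector field $V$ on $\sn$ will be called {\it tangent to $D$} if
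$V(u)\cdot t=0$ for every flag $(u,t)$.

\begin{lemma}\label{L:flow}
The flow of a field tangent to $D$ preserves $D$. The commutator of two fields
tangent to $D$ is tangent to $D$.
\end{lemma}

\begin{proof}
Extend $V$ to a Lipschitz field on $\R^{n+1}$ that is positively homogeneous of
degree $1$. Let $p(\tau)$ be a trajectory, and let $q(\tau)$ be the nearest point of
the cone generated by $D$. The vector $p-q$ is an outer normal of this cone at $q$,
so that $(p-q)\cdot V(q)=0$. Hence
\[
\frac{d}{d\tau}|p-q|^2=2(p-q)\cdot (V(p)-V(q))\le c\,|p-q|^2 .
\]
By Gronwall's inequality, applied to $V$ and $-V$, the flow preserves $D$.

If $V$ and $V'$ are tangent to $D$ and $(u,t)$ is a flag, then the commutator of
their flows yields a curve $u+\tau^2[V,V'](u)+O(\tau^3)$ in $D$. Therefore
$[V,V'](u)\cdot t\le0$. Replacing $V$ by $-V$, we get equality.
\end{proof}

In particular, the Lie algebra of the group $G=\{g\in O(n+1): gD=D\}$ is
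\begin{equation}\label{lie}
\fg=\{Z\in\so:\ Zu\cdot t=0\ \text{ for all flags } (u,t)\}.
\end{equation}

For the rest of the section we fix a point $N$ such that
\begin{equation}\label{axis}
N\in\inte D,\qquad u\cdot N>0\ \text{ for all } u\in D,
\end{equation}
and put $T=N^\perp$. Let $\cA$ be the vector space of all linear maps $A:T\to\so$,
$v\mapsto A_v$, with the following property: for every flag $(u,t)$ there is a real
number $\lambda$ such that
\begin{equation}\label{eqA}
A_vu\cdot t=\lambda\; v\cdot u\qquad\text{for all } v\in T.
\end{equation}
With $A\in\cA$ we associate the operator
\[
S:T\to T,\qquad Sv=A_vN .
\]
A unit vector $e\in T$ is called {\it radial} if, for some $a\in(0,\pi/2)$, the
vectors
\begin{equation}\label{rad}
u=N\cos a+e\sin a,\qquad t=-N\sin a+e\cos a
\end{equation}
form a flag. For this flag $Zu\cdot t=ZN\cdot e$ whenever $Z\in\so$, and
(\ref{eqA}) becomes
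\begin{equation}\label{eig}
Sv\cdot e=\kappa\; v\cdot e\quad (v\in T),\qquad \kappa=\lambda\sin a .
\end{equation}

\begin{lemma}\label{L:id}
Let $e$ be radial, let $A,A'\in\cA$, and let $S,\kappa$ and $S',\kappa'$ be the
corresponding objects in {\rm (\ref{eig})}. If $w,w'\in T$ are orthogonal to $e$,
then
\begin{multline}\label{id}
\cos a\,\bigl[\kappa\, w\cdot S'w'-\kappa'\,w'\cdot Sw\bigr]\\
+\sin a\,\bigl[(\kappa w-Sw)\cdot A'_{w'}e-(\kappa'w'-S'w')\cdot A_we\bigr]=0 .
\end{multline}
If, in addition, the point $u$ in {\rm (\ref{rad})} is a point of $D$ farthest from
$N$, then
\begin{equation}\label{ineq}
(\kappa w-Sw)\cdot(\cos a\; Sw+\sin a\; A_we)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eqA}), the quadratic fields
\begin{align*}
V(p)&=(e\cdot p)A_wp-(w\cdot p)A_ep,\\
V'(p)&=(e\cdot p)A'_{w'}p-(w'\cdot p)A'_ep
\end{align*}
are tangent to $D$. Let $(u,t)$ be the flag (\ref{rad}), and write $c=\cos a$,
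$s=\sin a$. Then $V(u)=sA_wu$, and the derivative of $V'$ at $u$ in a direction
$\eta$ equals
\[
(e\cdot\eta)A'_{w'}u+sA'_{w'}\eta-(w'\cdot\eta)A'_eu .
\]
By (\ref{eig}), $A'_{w'}u\cdot t=0$ and $A'_eu\cdot t=\kappa'$. Consequently,
\begin{equation}\label{der}
s^{-1}(\partial_VV')(u)\cdot t=-s\,A_wu\cdot A'_{w'}t-\kappa'\,w'\cdot A_wu .
\end{equation}
By Lemma \ref{L:flow}, this expression does not change if we interchange $V$ and
$V'$. Thus
\[
\kappa\,w\cdot A'_{w'}u-\kappa'\,w'\cdot A_wu
=s\,(A_wu\cdot A'_{w'}t-A_wt\cdot A'_{w'}u).
\]
The expression in parentheses is an alternating bilinear form in $(u,t)$. Hence
$(u,t)$ may be replaced in it by $(N,e)$, which gives
$Sw\cdot A'_{w'}e-A_we\cdot S'w'$. On the left-hand side we substitute
\[
A_wu=c\,Sw+s\,A_we,\qquad A'_{w'}u=c\,S'w'+s\,A'_{w'}e,
\]
and (\ref{id}) follows.

To prove (\ref{ineq}), let $\gamma$ be the trajectory of $V/s$ with $\gamma(0)=u$.
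It lies in $D$, so that $\gamma\cdot N$ has a minimum at $0$. From $|\gamma|=1$ and
(\ref{der}) we get
\[
\gamma''(0)\cdot u=-|A_wu|^2,\qquad
\gamma''(0)\cdot t=-A_wu\cdot A_wt-\frac{\kappa}{s}\,w\cdot A_wu .
\]
Since $N=cu-st$, we conclude that
\[
0\le\gamma''(0)\cdot N=-A_wu\cdot A_wN+\kappa\,w\cdot A_wu
=(\kappa w-Sw)\cdot A_wu .\qedhere
\]
\end{proof}

The last lemma of this section will be responsible for smoothness.

\begin{lemma}\label{L:prol}
Let $B:T\times T\to\so$ be a bilinear map such that $B(w,\cdot)\in\cA$ and
$B(v,w)-B(w,v)\in\fg$ for all $v,w\in T$. Then $B$ takes values in $\fg$.
\end{lemma}

\begin{proof}
For a flag $(u,t)$, let $z$ be the orthogonal projection of $u$ onto $T$. By
(\ref{axis}), $z\ne0$. The bilinear form $B(w,v)u\cdot t$ is symmetric by
(\ref{lie}) and vanishes for $v\perp z$ by (\ref{eqA}). Hence
\[
B(w,v)u\cdot t=\mu(u,t)\,(v\cdot z)(w\cdot z),
\]
and we have to show that $\mu\equiv0$. The symmetric part of $B$ defines a linear
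map $\tilde B$ from the space of quadratic forms on $T$ to $\so$ such that
\begin{equation}\label{ver}
\tilde B(q)u\cdot t=\mu(u,t)\,q(z).
\end{equation}
Taking $q(z)=|z|^2$, we see that $\mu$ is continuous and is linear in $t$.

Suppose that $\mu\not\equiv0$. Every outer normal at a boundary point is a
non-negative combination of limits of normals at regular points tending to it
\cite[Theorem 25.6]{Ro}. Hence $\mu\ne0$ at the flag of some regular point $u_0$.
By compactness, $\mu(u,t)\ne0$ for all flags with $u$ close to $u_0$. The
corresponding vectors $z$ generate a cone with non-empty interior in $T$.
Therefore, by (\ref{ver}),
\begin{equation}\label{inj}
\tilde B(q)\in\fg\quad\text{only if}\quad q=0 .
\end{equation}
The space of quadratic forms on $T$ and the space $\so$ both have dimension
$n(n+1)/2$. It follows from (\ref{inj}) that $\tilde B$ is bijective and
$\fg=\{0\}$.

Now (\ref{ver}) shows that, for every flag, the non-zero functional
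$Z\mapsto Zu\cdot t$ on $\so$ is determined up to a factor by the line $\R z$. Hence
this line determines the plane $\spn(u,t)$. The great circle through $N$ and $u$
meets $\partial D$ at a second point $u'$, which gives the same line. Thus
$\spn(u,t)$ contains $u'$, and so $t\in\spn(u,N)$ for every flag. Consequently,
every $Z\in\so$ with $ZN=0$ belongs to $\fg$. Since $n\ge2$, this contradicts the
equality $\fg=\{0\}$.
\end{proof}

\section{Characterization of the Ball}

In Sections 5 and 6 we assume that $X$ surrounds $K$ and that the cones $C_x$,
$x\in X$, are congruent. We fix $x_0\in X$ and put $D=D_{x_0}$. The next theorem
makes the results of Section 4 applicable.

\begin{theorem}\label{T:str}
The set $X$ is a compact connected $C^\infty$ hypersurface that encloses $K$.
Moreover, there is a point $N\in\sn$ with the following properties.
\begin{enumerate}
\item[(a)] $N$ satisfies {\rm (\ref{axis})} and lies in the plane of every double
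normal of $D$.
\item[(b)] Near every point of $X$ there is a smooth map $g$ with values in
$O(n+1)$ such that $g(x)D=D_x$ and $g(x)N$ is the outer unit normal $\nu(x)$ of
$X$.
\item[(c)] For every such $g$ and every $x$ in its domain, the map
\begin{equation}\label{defA}
A_v=g(x)^{-1}\,(\partial_{g(x)v}\,g)(x),\qquad v\in T=N^\perp,
\end{equation}
satisfies {\rm (\ref{eqA})} with $\lambda>0$ for all flags.
\end{enumerate}
\end{theorem}

The proof is given in Section 6. A map $g$ as in (b) will be called a {\it frame}.
Let $\cS=d\nu$ be the shape operator of $X$, and let $\nabla$ be the Levi-Civita
connection of $X$. The operator associated with (\ref{defA}) is
\[
S=g^{-1}\cS\, g .
\]
In particular, it is symmetric. The essential point is that the maps (\ref{defA}),
for all points and all frames, belong to one and the same space $\cA$. Hence Lemma
\ref{L:id} allows us to compare distant points of $X$.

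\begin{lemma}\label{L:ratio}
There exist a positive definite operator $S_0$ on $T$ and a smooth positive
function $\kappa$ on $X$ such that $S=\kappa(x)S_0$ for all points and all frames.
\end{lemma}

\begin{proof}
Choose a double normal. By Theorem \ref{T:str}(a), its plane has the form
$\spn(N,e)$, where both $e$ and $-e$ are radial. Let $A$ and $A'$ be the maps
(\ref{defA}) at two arbitrary points. By (\ref{eig}),
\[
Se=\kappa e,\qquad S'e=\kappa'e,\qquad \kappa,\kappa'>0 .
\]
Write (\ref{id}) for $e$ and for $-e$. The first bracket is the same in the two
identities, while the second one changes sign. Since both angles $a$ lie in
$(0,\pi/2)$, both brackets vanish. The vanishing of the first one means that
$\kappa S'=\kappa'S$ on $T\cap e^\perp$. The same equality holds on $e$. Thus
$S_0=S/\kappa$ depends neither on the point nor on the frame.

At a point of $X$ farthest from the origin, $\cS$ is positive definite. Hence so is
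$S_0$. Finally, $\kappa=\operatorname{tr}\cS/\operatorname{tr}S_0$ is a smooth
function on $X$.
\end{proof}

\begin{lemma}\label{L:sphere}
The hypersurface $X$ is a sphere.
\end{lemma}

\begin{proof}
We now make a different choice of $e$. Let $u=N\cos a+e\sin a$ be a point of $D$
farthest from $N$. By (F) and (\ref{axis}), the vector $e$ is radial, and by
(\ref{eig}) it is an eigenvector of $S_0$. Multiplying $S_0$ and $\kappa$ by
reciprocal positive constants, we may assume that $S_0e=e$. Then the function
$\kappa$ agrees with the number $\kappa$ in (\ref{eig}). Let $p\in X$ be a point at
which $\kappa$ attains its maximum.

Take a unit vector $w\in T\cap e^\perp$ with $S_0w=\mu w$, so that $\mu>0$. For a
frame $g$, the fields $E=ge$ and $F=gw$ are principal directions of $X$ with
curvatures $\kappa$ and $\mu\kappa$. Put
\[
\beta=A_we\cdot w=\nabla_FE\cdot F .
\]
The Codazzi equation $(\nabla_E\cS)F\cdot F=(\nabla_F\cS)E\cdot F$ reads
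\begin{equation}\label{cod}
\mu\,\partial_E\kappa=(1-\mu)\,\kappa\beta .
\end{equation}
On the other hand, apply (\ref{id}) with $w'=w$ to two arbitrary points. The first
bracket is zero by Lemma \ref{L:ratio}, and we obtain
\[
(1-\mu)(\kappa\beta'-\kappa'\beta)=0 .
\]
Thus $(1-\mu)\beta/\kappa$ has the same value for all points and all frames. By
(\ref{cod}), this value is zero at $p$. It follows that, everywhere,
\begin{equation}\label{zero}
(1-\mu)\beta=0,\qquad \partial_E\kappa=0 .
\end{equation}
Now (\ref{ineq}) reduces to $\kappa^2\mu(1-\mu)\cos a\ge0$, whence $\mu\le1$. This
holds for every eigenvector $w$, so $\kappa$ is the largest principal curvature.

Let $\mu$ be the smallest eigenvalue of $S_0$ on $T\cap e^\perp$. Then
$\mu\kappa I\le\cS\le\kappa I$ on $X$. Transport $E(p)$ parallel along the geodesic
with initial velocity $F(p)$, and evaluate the non-negative form $\kappa I-\cS$ on
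the resulting field. The function so obtained vanishes at $p$, and hence its second
derivative there is non-negative. Treat $\cS-\mu\kappa I$ in the same way, with the
roles of $E$ and $F$ interchanged. At the point $p$ this gives
\begin{align*}
(\nabla^2_{F,F}\cS)E\cdot E&\le\nabla^2_{F,F}\kappa\le0,\\
(\nabla^2_{E,E}\cS)F\cdot F&\ge\mu\,\nabla^2_{E,E}\kappa
=\mu\,\partial_E\partial_E\kappa=0 .
\end{align*}
In the last line we used $d\kappa(p)=0$ and (\ref{zero}). By the Codazzi equation
and the Ricci identity,
\begin{equation}\label{sim}
(\nabla^2_{F,F}\cS)E\cdot E-(\nabla^2_{E,E}\cS)F\cdot F
=(1-\mu)\,\kappa\,\sec(E,F),
\end{equation}
where $\sec(E,F)=\mu\kappa^2>0$ is the sectional curvature of $X$. The left-hand
side is non-positive at $p$, and therefore $\mu=1$. Thus the compact connected
hypersurface $X$ is totally umbilic, that is, $X$ is a sphere.
\end{proof}

\begin{theorem}\label{T:main}
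Let $K$ be a convex body in $\R^{n+1}$, $n\ge2$, and let $X$ be a set that
surrounds $K$. If the support cones $C_x$, $x\in X$, are congruent, then $K$ is a
ball and $X$ is a sphere with the same center.
\end{theorem}

\begin{proof}
By Lemma \ref{L:sphere}, after a translation and a dilation we may assume that
$X=\sn$ and that $K$ lies in the open unit ball. Then $\nu(x)=x$. If $g$ and $g'$
are frames defined near $x$ and $x'$, then $g'(x')g(x)^{-1}$ takes $x$ to $x'$ and
$D_x$ to $D_{x'}$. It remains to apply Theorem \ref{T:model}.
\end{proof}

\section{Proof of Theorem \ref{T:str}}

We place the origin at an interior point of $K$ from which every ray meets $X$. Let
$K$ contain the ball of radius $\varepsilon>0$ about the origin.

\smallskip
{\it Step I. The set $X$ is a Lipschitz hypersurface.} Let $x,x'\notin K$, and
suppose that $x\in\inte\conv(K\cup\{x'\})$. Then $x$ lies between $x'$ and an
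interior point of $K$, so that $x-x'\in\inte C_x$. Writing $y-x'=(y-x)+(x-x')$ for
$y\in K$, we see that $C_{x'}\setminus\{0\}\subset\inte C_x$. Such cones have
different solid angles. Hence
\begin{equation}\label{excl}
X\cap\inte\conv(K\cup\{x'\})=\emptyset\qquad\text{for all } x'\in X .
\end{equation}
In particular, every ray from the origin meets $X$ exactly once, and
$X=\{\rho(\xi)\xi:\xi\in\sn\}$. The function $\rho$ is bounded by some $R$, because
the angular diameter of $C_x$ tends to zero as $x\to\infty$.

Let $x'=\rho(\xi')\xi'$ and $R|\xi-\xi'|<\delta\varepsilon$, where $0<\delta<1$. The
point $(1-\delta)\rho(\xi')\xi$ is at distance less than $\delta\varepsilon$ from
$(1-\delta)x'$. It therefore lies in $\inte\conv(K\cup\{x'\})$, as does the origin.
By (\ref{excl}), $\rho(\xi)>(1-\delta)\rho(\xi')$. It follows that $\rho$ is
Lipschitz. Thus $X$ is compact and connected, it encloses $K$, and
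$\delta_0=\dist(X,K)>0$.

\smallskip
{\it Step II. The congruences can be chosen locally Lipschitz.} For $x\in X$, the
function $u\mapsto x\cdot u-h(u)$ is positively homogeneous and superadditive, and
it is at least $\delta_0$ at some unit vector $u_0$. If $u\in D_{x'}$, then its value
at $u$ is at least $-|x-x'|$. Hence $u+\delta_0^{-1}|x-x'|u_0$ belongs to the cone
generated by $D_x$. So the Hausdorff distance between $D_x$ and $D_{x'}$ is
$O(|x-x'|)$. By convexity, the measure of their symmetric difference is also
$O(|x-x'|)$.

Let $I_m(D)$ be the functional $f\mapsto\int_Df$ on polynomials of degree at most
$m$. The stabilizers of $I_m(D)$ in $O(n+1)$ form a decreasing sequence of closed
subgroups with intersection $G$. Such a sequence is eventually constant, and we fix
$m$ for which the stabilizer equals $G$. The orbit of $I_m(D)$ is a compact
submanifold diffeomorphic to $O(n+1)/G$, and $x\mapsto I_m(D_x)$ is a Lipschitz map
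of $X$ into this orbit. Composing it with a smooth local section of
$O(n+1)\to O(n+1)/G$, we obtain, near any given point of $X$, a Lipschitz map $g$
with
\[
g(x)D=D_x .
\]
The values of $g$ lie in the image $\Sigma$ of the section. This is a submanifold
of $O(n+1)$ for which
\begin{equation}\label{sect}
\so=g^{-1}T_g\Sigma\oplus\fg,\qquad g\in\Sigma .
\end{equation}

\smallskip
{\it Step III. The basic equation.} Let $x\in X$ be a point at which $\rho$ and $g$
are differentiable; almost all points are of this kind. Let $(u,t)$ be a flag of
$D$. Since $g(x)t\in C_x$, there is $\ell>0$ such that $y=x+\ell g(x)t\in K$. For
$x'\in X$ near $x$ we have $g(x')u\in D_{x'}$, and (\ref{Dx}) yields
\[
(y-x')\cdot g(x')u\le0 ,
\]
with equality at $x'=x$. Hence the differential of the left-hand side vanishes at
$x$. Define $A_v$ by the formula in (\ref{defA}) for $v\in g(x)^{-1}T_xX$. Then
\begin{equation}\label{basic}
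A_vu\cdot t=\ell^{-1}\,v\cdot u,\qquad v\in g(x)^{-1}T_xX .
\end{equation}

\smallskip
{\it Step IV. The normal of $X$.} Apply (\ref{basic}) to the two flags of a double
normal. By (\ref{opp}), the vector $\ell_1^{-1}u_1+\ell_2^{-1}u_2$ is orthogonal to
the hyperplane $g(x)^{-1}T_xX$. Thus the normal line of this hyperplane meets $D$
and lies in the plane of every double normal. By Lemma \ref{L:dn}, there is only
one such line. Let $N$ be the point at which it meets $D$.

We have shown that $\nu(x)=g(x)N$ is normal to $X$ almost everywhere. Since
$\nu(x)\in D_x$, we have $x\cdot\nu(x)\ge h(\nu(x))\ge\varepsilon$. Hence the
gradient of $\rho$ coincides almost everywhere with a locally Lipschitz field. It
follows that $X$ is of class $C^{1,1}$ and that $\nu$ is its outer unit normal
everywhere.

Let $x$ be a point of $X$ farthest from the origin. Then $\nu(x)=x/|x|$ and
$h(\nu(x))<|x|$, so that $\nu(x)\in\inte D_x$. Furthermore,
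$x\cdot u\ge h(u)>0$ for all $u\in D_x$. This gives (\ref{axis}) and proves (a).

\smallskip
{\it Step V. Smoothness.} Represent a piece of $X$ as a graph $x=x(\xi)$ over a
domain in $\R^n$. The vectors $\partial x/\partial\xi_k$ are smooth functions of
$\nu=gN$. Consider the forms
\[
\theta=g^{-1}dx,\qquad \omega=g^{-1}dg .
\]
We write $\theta=\sum_j\theta^je_j$, where $e_1,\dots,e_n$ is a basis of $T$. The
forms $\theta^j$ constitute a coframe with Lipschitz coefficients. By Steps III
and IV, $\omega=\sum_jA_{e_j}\theta^j$ almost everywhere, where $A$ is a bounded
measurable function with values in $\cA$. In the sense of distributions,
\begin{equation}\label{MC}
d\theta=-\omega\wedge\theta,\qquad d\omega=-\omega\wedge\omega .
\end{equation}

A bar will denote the class modulo $\fg$, and $\bar\cA$ will denote the image of
$\cA$ in $\operatorname{Hom}(T,\so/\fg)$. By (\ref{sect}), $A$ is a smooth function
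of the pair $(g,\bar A)$. The derivatives of a bounded function can be multiplied
by Lipschitz functions, so we may write $d\bar A=\sum_i\bar A^{(i)}\theta^i$, where
the $\bar A^{(i)}$ are distributions with values in $\bar\cA$. Differentiating the
equality $\bar\omega=\sum_j\bar A_{e_j}\theta^j$ and using (\ref{MC}), we find that
\[
\bar A^{(i)}_{e_j}-\bar A^{(j)}_{e_i}=Q_{ij}(g,\bar A),
\]
where the $Q_{ij}$ are smooth functions. By Lemma \ref{L:prol}, the linear map
\[
(\bar A^{(1)},\dots,\bar A^{(n)})\longmapsto
\bigl(\bar A^{(i)}_{e_j}-\bar A^{(j)}_{e_i}\bigr)_{i,j}
\]
is injective on $\bar\cA^{\,n}$. Applying its left inverse, we express each
$\bar A^{(i)}$ as a smooth function of $(g,\bar A)$. In particular, $\bar A$ is
Lipschitz. The triple $Y=(x,g,\bar A)$ now satisfies a system
\[
\partial Y/\partial\xi_k=\Phi_k(Y),\qquad k=1,\dots,n,
\]
with smooth right-hand sides. By induction, $Y$ is of class $C^\infty$. Hence $X$
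and $g$ are smooth, which proves (b). Step III applies to every smooth frame at
every point, and this proves (c). \qed

\section{Support Cones in the Hyperbolic Space}

We realize the hyperbolic space $\mathbb H^{n+1}$ as the open unit ball with the
Klein metric. Convex bodies, rays, surrounding sets, and the cones (\ref{cone})
keep their Euclidean meaning. However, $C_x$ is now regarded as a subset of the
tangent space at $x$. Two cones are congruent if one is mapped onto the other by a
linear isometry of the corresponding tangent spaces.

\begin{theorem}\label{T:hyp}
Let $K$ be a convex body in $\mathbb H^{n+1}$, $n\ge2$, and let
$X\subset\mathbb H^{n+1}$ surround $K$. If the support cones $C_x$, $x\in X$, are
congruent, then $K$ is a geodesic ball and $X$ is a concentric geodesic sphere.
\end{theorem}

\begin{proof}
Choose a smooth field of linear isometries from $\R^{n+1}$ to the tangent spaces,
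and use it to regard the cones $C_x$ and their polars $D_x$ as subsets of
$\R^{n+1}$. In (\ref{defA}) and in the definition of $\omega$, replace the ordinary
derivative of $g$ by the covariant one. We list the places where the argument of
Sections 5 and 6 changes.

In Step I, suppose that $x$ lies between $x'$ and an interior point $o$ of $K$. Let
$y\in K$ be a point off the line through $x$ and $x'$. By the exterior angle
theorem, the angle between $o$ and $y$ is smaller at $x'$ than at $x$. Since the
direction towards $o$ is interior to $C_x$, parallel transport along this line
takes $C_{x'}\setminus\{0\}$ into $\inte C_x$. Thus (\ref{excl}) remains true. The
set $X$ is bounded in the hyperbolic metric, because the angular diameter of $C_x$
tends to zero at infinity. The rest of Step I is unchanged. In Step II the new
bodies $D_x$ differ from the old ones by linear maps that depend smoothly on $x$,
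so they are still Lipschitz in $x$.

In Step III, take $y=\exp_x(\ell g(x)t)\in K$ and differentiate the non-positive
function $\langle\exp_{x'}^{-1}y,\,g(x')u\rangle$ at $x'=x$. The covariant derivative
of $\exp_{x'}^{-1}y$ is minus the Hessian of $\dist(x',y)^2/2$. This Hessian
multiplies the vectors orthogonal to $g(x)t$ by $\ell\coth\ell$. Hence
(\ref{basic}) holds with the positive factor $\coth\ell$ in place of $\ell^{-1}$.

In Step IV, the normal $\nu(x)\in D_x$ is uniformly transversal to the ray from the
origin, because the direction towards the origin is interior to $C_x$. At a point
$x\in X$ farthest from the origin, $-\nu(x)$ is this direction. It forms an acute
angle with every non-zero vector of $C_x$, since $K$ lies inside the geodesic
sphere through $x$ centered at the origin. This gives (\ref{axis}). In Step V, the
second equation in (\ref{MC}) acquires the curvature form, and $\omega$ acquires the
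connection form of the chosen field of isometries. Both additions are smooth
functions of $(x,g)$. So $A$ and the $Q_{ij}$ become smooth functions of
$(x,g,\bar A)$, and the conclusion is the same.

In the proof of Lemma \ref{L:sphere}, the sectional curvature in (\ref{sim}) is now
$\mu\kappa^2-1$. At the farthest point just considered, all principal curvatures
exceed $1$. Hence $\kappa\ge\mu\kappa>1$ there, and the same inequalities hold at
the point $p$ where $\kappa$ is maximal. Thus $\sec(E,F)>0$ at $p$. We conclude that
$X$ is compact and totally umbilic, and so it is a geodesic sphere.

Finally, move the center of $X$ to the origin by an isometry of $\mathbb H^{n+1}$.
Then $X$ becomes a Euclidean sphere. By rotational symmetry, a linear isometry
between the tangent spaces at $x,x'\in X$ that takes $\nu(x)$ to $\nu(x')$ is a
Euclidean orthogonal transformation that takes $x$ to $x'$. After a dilation,
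Theorem \ref{T:model} shows that $K$ is a ball centered at the origin.
\end{proof}

\end{document}
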